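\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\la}{\lambda}
\newcommand{\mft}{\mathfrak t}
\newcommand{\mfs}{\mathfrak s}
\newcommand{\mfu}{\mathfrak u}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\BQP}{\mathsf{BQP}}
\DeclareMathOperator{\Mult}{Mult}

\begin{document}

\title{Universal quantum computation in Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the computational power of circuits of exchange gates in each irreducible representation $S^\la$ of the symmetric group, started from a vector of Young's orthogonal basis. Hook shapes are known to be classically simulable. For every other shape, exchange circuits simulate arbitrary quantum circuits on $(1-o(1))\log_2\dim S^\la$ qubits with polynomial overhead. The error term tends to zero as the number of boxes outside the longest row or column grows, and the number of qubits is asymptotically optimal. This answers a question of Aaronson, Bouland, Kuperberg and Mehraban, who treated diagrams with two rows or two columns.
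\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The exchange interaction was proposed as the only gate of a quantum computer by Kempe, Bacon, Lidar and Whaley~\cite{KBLW} and by DiVincenzo et al.~\cite{DBKBW}. An exchange gate is a unitary $\exp(\ii\phi\tau)$, where $\tau$ is the transposition of two particles. Circuits of such gates lie in the group algebra of the symmetric group $\Sym_n$, so they act separately on each Specht module $S^\la$. For particles of spin $1/2$, only diagrams with at most two rows occur, and one computes by storing each qubit in a block of three or four particles.

For distinguishable particles, all Young diagrams occur. This is the ball permuting model of Aaronson, Bouland, Kuperberg and Mehraban~\cite{ABKM}, who set out to classify its power according to the representation containing the initial state. They obtained universal quantum computation in sufficiently large modules with two rows or two columns, and left the other diagrams as an open question~\cite[Section 3.2.2]{ABKM}. Recently Burkat, Strelchuk and Studzi\'nski~\cite{BSS} proved universality for computational basis inputs on qubits, even with the single angle $\pi/4$, and Liu and Meng~\cite{LM} treated other fixed angles. These results again concern diagrams with two rows.

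For general $\la$, the group generated by the gates is known from Marin's description of the Lie algebra of transpositions~\cite{Marin}. Van Meter~\cite{vM} used this description to characterize the families of encoded qudits on which all unitaries can be generated. For hooks the group is small, and the dynamics is that of free fermions~\cite{Marin,MLH}. However, knowing the group does not bound the number of gates needed to reach a given element, and $\dim S^\la$ can grow faster than exponentially in $n$. Encodings in blocks of bounded size avoid this difficulty, but in general they use a vanishing fraction of the $\log_2\dim S^\la$ available qubits.

In this paper we show that hooks are the only obstruction to efficient universality, and that almost all of the available qubits can be used. Let $m$ be the number of boxes of $\la$ outside its longest row or column. If $\la$ is not a hook, then exchange circuits started from any Young basis vector simulate, with polynomial overhead, every quantum circuit on
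\[
\bigl(1-O((\log m)^{-1/3})\bigr)\log_2\dim S^\la
\]
qubits (Theorem~\ref{main}). No additional particles or intermediate measurements are used. The constants and the polynomial are independent of $\la$.

In Section~\ref{registers}, we construct two kinds of registers in $S^\la$. The first stores information in the positions of antisymmetric pairs of particles among symmetric pairs. Its gates come from Marin's theorem, applied to at most $17$ particles at a time. The second stores information in the path on Young's lattice itself. We show that a small register of the first kind can read and rewrite a stretch of this path by means of the Jucys--Murphy elements. Evolutions generated by these elements and their products were used earlier to obtain universal gate sets by Zheng et al.~\cite{ZLLSK}.

In Section~\ref{chains}, we construct a chain of diagrams ending inside $\la$ such that each stretch of a path through the chain is simply a word, and such that these paths retain almost all of the entropy of the set of standard tableaux. The simulation theorem is proved in Section~\ref{simulation}.

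Finally, in Section~\ref{applications}, we deduce that estimating return probabilities is $\BQP$--complete for every efficiently computable sequence of non--hook diagrams with $m\ge n^{\Omega(1)}$, and we give some examples. Our results concern pure initial states in $S^\la$. We do not treat the maximally entangled initial states which are also considered in~\cite{ABKM}.

\section{Preliminaries}

\subsection{Young's orthogonal form}
We identify a partition $\la$ of $n$ with its diagram, and write $\la'$ for its conjugate. It is a \emph{hook} if it does not contain the box $(2,2)$. Put
\[
m(\la)=n-\max(\la_1,\la_1'),\qquad f^\la=\dim S^\la .
\]
Boxes are partially ordered by $(i,j)\le(i',j')$ if $i\le i'$ and $j\le j'$. The \emph{content} of $(i,j)$ is $j-i$. A \emph{standard tableau} of a straight or skew shape is an order preserving bijection from its boxes to a given interval of integers. Write $c_\mft(k)$ for the content of the box containing $k$ in $\mft$. A standard $\la$--tableau is determined by its entries outside any one row or column, so $f^\la\le n^{m(\la)}$.

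We recall the following from~\cite{OV}. The module $S^\la$ has an orthonormal basis $v_\mft$ indexed by the standard $\la$--tableaux, on which $s_k=(k,k+1)$ acts by
\begin{equation}\label{young}
s_kv_\mft=r^{-1}v_\mft+\sqrt{1-r^{-2}}\;v_{s_k\mft},\qquad r=c_\mft(k+1)-c_\mft(k).
\end{equation}
We have $r=1$ if $k$ and $k+1$ are in the same row, and $r=-1$ if they are in the same column. Otherwise their boxes are incomparable, $|r|\ge2$, and $s_k\mft$ is standard. The Jucys--Murphy element $X_k=\sum_{j<k}(j,k)$ commutes with $\C\Sym_{k-1}$, and
\begin{equation}\label{jm}
X_kv_\mft=c_\mft(k)v_\mft,\qquad s_kX_{k+1}s_k=X_k+s_k .
\end{equation}
We put $D_k=X_{k+1}-X_k$.

Any standard tableau can be \emph{sorted} to any other of the same shape. Run $n$ times through the indices $k$, and exchange $k$ and $k+1$ whenever their boxes occur in the opposite order in the target. Such boxes are incomparable, so all the intermediate tableaux are standard.

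A standard tableau is a path on Young's lattice. The span of the $v_\mft$ whose paths pass through given diagrams $\nu^0\subseteq\dots\subseteq\nu^N\subseteq\nu^{N+1}=\la$ is a tensor product
\begin{equation}\label{tensor}
S^{\nu^0}\otimes V_1\otimes\dots\otimes V_{N+1},
\end{equation}
where $V_t$ has a basis indexed by the standard tableaux of shape $\nu^t/\nu^{t-1}$. By~\eqref{young}, if $k$ and $k+1$ belong to the same factor, then $s_k$ acts on that factor alone.

Lastly, $S^{(n-\ell,1^\ell)}\cong\Lambda^\ell S^{(n-1,1)}$. A transposition $\tau$ is a reflection of $S^{(n-1,1)}$. Comparing eigenvalues, we see that on the exterior power
\begin{equation}\label{wedge}
\tau=d\Lambda^\ell(\tau)-(\ell-1),
\end{equation}
where $d\Lambda^\ell$ denotes the action as a derivation.

\subsection{Exchange circuits}
We give $\C\Sym_n$ the conjugate linear involution with $g^*=g^{-1}$. An \emph{exchange circuit} is a product of gates $\exp(\ii\phi s_k)$ with $\phi$ real. Since $\exp(\pm\ii\pi s_k/2)=\pm\ii s_k$, the unitary $\exp(\ii\phi\tau)$ is an exchange circuit of size $O(n)$ for every transposition $\tau$. A \emph{quantum circuit} is a product of one--qubit and two--qubit gates. All real parameters are understood to be computable to any required precision in polynomial time. Implied constants are absolute, and $\log$ is the natural logarithm.

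We use the Trotter formula and phase estimation as in~\cite[Sections 4.7 and 5.2]{NC}. The former says that if $h_1,\dots,h_k$ are self--adjoint and $a=\sum\|h_j\|$, then
\begin{equation}\label{trotter}
\Bigl\|\exp\Bigl(\ii\sum_j h_j\Bigr)-\Bigl(\prod_j\exp(\ii h_j/M)\Bigr)^M\Bigr\|=O(a^2/M).
\end{equation}
Thus, if $h$ is a real combination of transpositions with polynomially bounded coefficients, then $\exp(\ii h)$ is within $\eps$ of an exchange circuit of size polynomial in $n$ and $1/\eps$.

\begin{lemma}\label{rotation}
Suppose that $|r|\ge2$ in~\eqref{young}, and let $x,y$ be real with $x^2+y^2=1$. There are $\alpha,\beta\in[-2,2]$, depending only on $r,x,y$, such that $R=\alpha s_k+\beta D_k$ satisfies
\[
\exp\bigl(\ii\pi(R-1)/2\bigr)\,v_\mft=x\,v_\mft+y\,v_{s_k\mft}.
\]
\end{lemma}

\begin{proof}
On the plane with basis $v_\mft,v_{s_k\mft}$, the element $D_k$ acts as $\operatorname{diag}(r,-r)$. Take $\alpha=y/\sqrt{1-r^{-2}}$ and $\beta=(x-\alpha/r)/r$. Then $R$ acts as $\left(\begin{smallmatrix}x&y\\y&-x\end{smallmatrix}\right)$. This is an involution, so it equals $\exp(\ii\pi(R-1)/2)$ on the plane.
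\end{proof}

\subsection{The Lie algebra of transpositions}
Let $\theta$ be the linear anti--automorphism of $\C\Sym_k$ given by $\theta(g)=\operatorname{sgn}(g)g^{-1}$. It commutes with $*$. The module $S^{\nu'}$ is the dual of $S^\nu$, with $x$ acting as the transpose of $\theta(x)$. If $\nu=\nu'$, then $S^\nu$ therefore has a non--degenerate bilinear form with $(xu\,|\,v)=(u\,|\,\theta(x)v)$. Write $\mathfrak{osp}(S^\nu)$ for the Lie algebra of this form.

Let $\mathfrak g$ be the complex Lie subalgebra of $\C\Sym_k$ generated by the transpositions, and let $\Omega$ be the sum of all transpositions. Note that $\theta=-1$ on $\mathfrak g$.

\begin{theorem}[Marin {\cite[Proposition 1 and Th\'eor\`eme A]{Marin}}]\label{marin}
For $k\ge3$, we have $\mathfrak g=\C\Omega\oplus[\mathfrak g,\mathfrak g]$, and the representations of $\Sym_k$ induce an isomorphism
\[
[\mathfrak g,\mathfrak g]\longrightarrow
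\mathfrak{sl}(S^{(k-1,1)})\times\prod_{\nu\ne\nu'}\mathfrak{sl}(S^\nu)\times\prod_{\nu=\nu'}\mathfrak{osp}(S^\nu).
\]
Both products run over non--hook partitions of $k$, and the first takes one member of each conjugate pair.
\end{theorem}

\begin{corollary}\label{bounded}
For each $k\ge3$ there is a constant $K$ with the following property. Suppose that $x\in\C\Sym_k$ is self--adjoint, satisfies $\theta(x)=-x$, acts as zero on all hook modules, and has trace zero on all Specht modules. Then $\exp(\ii x)$ is a product of at most $K$ elements $\exp(\ii\phi\tau)$, with $\tau$ a transposition.
\end{corollary}

\begin{proof}
The images of $x$ define an element of the product in Theorem~\ref{marin}. Let $y\in[\mathfrak g,\mathfrak g]$ be its preimage. Since $y$ vanishes on $S^{(k-1,1)}$, it vanishes on all hook modules by~\eqref{wedge}. Since $\theta(x-y)=-(x-y)$, the element $x-y$ vanishes on $S^{\nu'}$ whenever it vanishes on $S^\nu$. Hence $x=y\in\mathfrak g$.

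Let $\mathfrak k$ be the real Lie algebra generated by the elements $\ii\tau$. It consists of skew--adjoint elements, and $\mathfrak g=\mathfrak k+\ii\mathfrak k$, so $\ii x\in\mathfrak k$. The group $G$ generated by the elements $\exp(\ii\phi\tau)$ is the connected Lie subgroup with Lie algebra $\mathfrak k$. It is compact, because $[\mathfrak k,\mathfrak k]$ is compact semisimple and $\Omega$ has integer eigenvalues. The sets $G_j$ of products of at most $j$ generators are compact and cover $G$. By Baire's theorem one of them has an interior point, and finitely many translates of it cover $G$. Thus $G=G_K$ for some $K$.
\end{proof}

\section{Registers in Specht modules}\label{registers}

Throughout this section, $\la$ is a partition of $n$ containing the diagram $(3,2)$. Let $\mfs$ be the tableau with rows $1,2,3$ and $4,5$, and let $e\in\C\Sym_5$ be the minimal self--adjoint idempotent which projects onto $v_\mfs$. Then $eS^\la$ is spanned by the $v_\mft$ for which $\mft$ extends $\mfs$.

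\subsection{Local gates}

\begin{definition}
A family of unitaries $u\in\C\Sym_n$ commuting with $e$ is \emph{realizable} if one can compute, in time polynomial in $n$ and $1/\eps$, an exchange circuit $E$ with $\|(E-u)e\|\le\eps$. A family of self--adjoint elements $h$ of polynomially bounded norm is \emph{available} if the unitaries $\exp(\ii\phi h)$, $|\phi|\le1$, are realizable.
\end{definition}

Realizable unitaries preserve the range of $e$, so errors add when they are composed. Hence their inverses, and products of polynomially many of them, are realizable. A conjugate of an available element by a realizable unitary is available. By~\eqref{trotter}, so is a real combination of polynomially many available elements with polynomially bounded coefficients. The elements $X_k$ with $k\ge6$ are available, since they commute with $e$ and are sums of transpositions.

The next lemma is a local form of van Meter's observation~\cite{vM} that five ancillary particles remove the obstructions to universality.

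\begin{lemma}\label{local}
The unitaries in $\C\Sym_B$, for $B\subseteq\{6,\dots,n\}$ with $|B|\le12$, are realizable.
\end{lemma}

\begin{proof}
Write the unitary as $\exp(\ii h)$ with $h\in\C\Sym_B$ self--adjoint. Let $e'$ be the idempotent of another standard tableau of shape $(3,2)$, and put $g=e-e'$. Then $g$ lies in the matrix block $(3,2)$ of $\C\Sym_5$, and $\theta(g)$ lies in the block $(2,2,1)$. Both have trace zero in every representation. Consider the self--adjoint element
\[
x=gh-\theta(g)\theta(h)
\]
of the group algebra on $\{1,\dots,5\}\cup B$. Clearly $\theta(x)=-x$. A hook module restricts to a sum of hook modules of $\Sym_5$, so $x$ annihilates it. Restricting to $\Sym_5\times\Sym_B$ shows that $x$ has trace zero on every module. Corollary~\ref{bounded}, with $k\le17$, expresses $\exp(\ii x)$ as a product of boundedly many gates. Since $xe=ex=he$, we have $\exp(\ii x)e=\exp(\ii h)e$.

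The number of gates and the dimension of the algebra are bounded by absolute constants. Thus angles achieving accuracy $\eps$ can be found by searching a grid of size $(1/\eps)^{O(1)}$.
\end{proof}

\subsection{Registers of pairs}
Choose $k2^b$ disjoint pairs of points in $\{6,\dots,n\}$ and divide them into $k$ groups. In each group, label the pairs by $x\in\{0,\dots,2^b-1\}$. Let $p_{j,x}=(1-\tau)/2$, where $\tau$ transposes the pair $x$ of group $j$. Let $\gamma_{j,x}$ be a product of two disjoint transpositions exchanging the pairs $0$ and $x$ of that group, with $\gamma_{j,0}=1$.

A \emph{base vector} is a unit vector $\xi$ such that $p_{j,0}\xi=\xi$ and $p_{j,x}\xi=0$ for all $j$ and all $x\ne0$. Given a base vector, put
\[
\ket{x_1,\dots,x_k}=\gamma_{1,x_1}\cdots\gamma_{k,x_k}\,\xi .
\]
The projection $p_{j,x}$ fixes this vector if $x=x_j$ and annihilates it otherwise. So these vectors are orthonormal. Writing the $x_j$ in binary, we regard their span as a register of $kb$ qubits.

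\begin{proposition}\label{pairs}
Every one--qubit or two--qubit gate on this register is induced by a realizable unitary. This unitary is supported on the chosen pairs and does not depend on $\xi$.
\end{proposition}

\begin{proof}
Put $E^j_{xy}=\gamma_{j,x}\,p_{j,0}\,\gamma_{j,y}$, so that $(E^j_{xy})^*=E^j_{yx}$. As $p_{j,0}\gamma_{j,y}=\gamma_{j,y}p_{j,y}$, the element $E^j_{xy}$ acts on the register as $\ket x\bra y$ in the $j$th coordinate.

Consider a unitary of two groups which acts only on the span of two basis vectors $\ket{x,x'}$ and $\ket{y,y'}$. It is induced by $\exp(\ii h)$, where $h$ is a self--adjoint combination of products of these elements. Only the pairs $0,x,y$ of one group and $0,x',y'$ of the other are involved, so Lemma~\ref{local} applies. The same holds for one group. A gate on at most two qubits involves at most two groups, and is a product of $O(4^b)=O(n^2)$ such unitaries.
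\end{proof}

\subsection{Registers of skew tableaux}

\begin{definition}
A skew shape is \emph{free} if it is a disjoint union of segments, each lying in one row or one column, such that boxes in different segments are incomparable.
\end{definition}

The boxes of a free shape have distinct contents. If the segments have lengths $a=(a_1,a_2,\dots)$, then the standard tableaux correspond to the words with $a_u$ copies of the letter $u$. Their number is
\[
\Mult(a)=\frac{|a|!}{\prod_ua_u!},\qquad\text{where } |a|=\sum_ua_u .
\]
We number them $0,1,2,\dots$ in lexicographic order, and call this number the \emph{rank}.

Let $\mu=\nu^0\subseteq\dots\subseteq\nu^N\subseteq\la$ be a chain with $N$ polynomially bounded, and put $k_0=|\mu|$. We assume the following.
\begin{enumerate}
\item For $1\le t\le N$, the shape $\nu^t/\nu^{t-1}$ is free and has at most $L$ boxes outside the first row, where $L\ge1$.
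\item There is a base vector $\xi\in eS^\mu$ for $w$ groups of two pairs each, all lying in $\{6,\dots,k_0-1\}$.
\item The vector $\xi$ is an eigenvector of $X_{k_0}$, with known eigenvalue.
\end{enumerate}
In the notation of~\eqref{tensor}, put $q_t=\lfloor\log_2\dim V_t\rfloor$, and write $v_y\in V_t$ for the basis vector of rank $y$. Fix a basis vector $v_*\in V_{N+1}$. Define an isometry from $q_1+\dots+q_N$ qubits into $eS^\la$ by
\[
J_0\ket{y_1,\dots,y_N}=\xi\otimes v_{y_1}\otimes\dots\otimes v_{y_N}\otimes v_*,\qquad 0\le y_t<2^{q_t}.
\]

\begin{proposition}\label{load}
There is an absolute constant $C_1$ such that, if $w\ge C_1L(\log n)^2$, then for every one--qubit or two--qubit gate $G$ there is a realizable unitary $u$ with $uJ_0=J_0G$.
\end{proposition}

\begin{proof}
Let $W\subseteq S^\mu$ be the register of $w$ qubits with base vector $\xi$; we call it the workspace. By Proposition~\ref{pairs}, any quantum circuit of polynomial size on $W$ is induced by a realizable unitary, which acts trivially on the factors $V_t$. Since $X_{k_0}$ commutes with $\Sym_{k_0-1}$, it acts on $W$ by a known scalar.

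We first obtain operations controlled by the workspace. Let $p=p_{j,1}$ be the projection onto the value $1$ of a workspace qubit, and let $k_0\le k<n$. Then $p$ commutes with $s_k$, $X_k$ and $X_{k+1}$. By Lemma~\ref{local}, the elements $p$ and $ps_k$ are available, and the involution $U=1-p+ps_k$ is realizable. By~\eqref{jm},
\[
UX_{k+1}U=(1-p)X_{k+1}+p(X_k+s_k),
\]
and therefore
\begin{equation}\label{control}
pD_k=X_{k+1}-UX_{k+1}U+ps_k .
\end{equation}
Thus $pD_k$ is available. Summing over $k$, we see that $p(X_l-X_{k_0})$ is available for all $l>k_0$.

Fix $t$. The \emph{code} of a standard tableau $\mfu$ of shape $\nu^t/\nu^{t-1}$ is the list $[\mfu]$ of its entries outside the first row, in a fixed order of the boxes. It has $O(L\log n)$ bits and determines $\mfu$. We move the contents of $V_t$ into the workspace in three steps.

\emph{Step 1: reading.} For an entry $l$ of $\mfu$, the element $X_l-X_{k_0}$ has an integer eigenvalue of absolute value less than $n$. Phase estimation with $\lceil\log_22n\rceil$ workspace qubits therefore computes $c_\mfu(l)$ exactly. The controlled unitaries which it needs are realizable by~\eqref{control}. The content identifies the box of $l$. If this box is outside the first row, add $l$ to the corresponding field of a code register. Then undo the phase estimation. Doing this for every $l$ gives
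\[
\ket0\otimes v_\mfu\longmapsto\ket{[\mfu]}\otimes v_\mfu .
\]

\emph{Step 2: erasing.} Sort $\mfu$ to the tableau of rank $0$. The sequence of indices $k$ examined in sorting has length at most $n^2$ and does not depend on $\mfu$. For each place in this sequence, and each integer $r$ with $2\le|r|<n$, consider the following condition on $\mfu$: the sorting makes an exchange at this place, and the difference of contents in~\eqref{young} is then $r$. This can be decided from $[\mfu]$ in polynomial time and space $O(L\log n)$, by sorting in coded form. The description of the shape is fixed data, built into the circuit. By Bennett's theorem~\cite{Bennett}, a computation with time $T$ and space $S$ can be made reversible, with its scratch bits restored, in time $T^{O(1)}$ and space $O(S\log T)$. So the condition can be computed into a qubit using $O(L(\log n)^2)$ workspace qubits.

Let $p$ be the projection for this qubit, and let $R$ be given by Lemma~\ref{rotation} for this $r$ and $(x,y)=(0,1)$. Apply $\exp(\ii\pi p(R-1)/2)$, which is realizable, and then uncompute the qubit. When the condition holds, this performs the required exchange in $V_t$, with no phase. Otherwise it does nothing. After all places and all values of $r$ have been treated, we have
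\[
\ket{[\mfu]}\otimes v_\mfu\longmapsto\ket{[\mfu]}\otimes v_0 .
\]

\emph{Step 3: ranking.} The rank $y$ of $\mfu$ is a sum of polynomially many multinomial coefficients, each at most $n^L$. So $y$ can be computed from $[\mfu]$, and $[\mfu]$ from $y$, in polynomial time and space $O(L\log n)$. Using Bennett's theorem again, compute $y$ with the first map and erase $[\mfu]$ with the second.

The composite of the three steps is a realizable unitary which sends $\ket0\otimes v_y$ to $\ket y\otimes v_0$. It restores all scratch qubits and leaves the other factors unchanged. To perform $G$, apply this unitary to the one or two factors concerned, using separate output registers. Then apply $G$ in the workspace, and apply the inverse unitaries. In all, $O(L(\log n)^2)$ workspace qubits are used.
\end{proof}

\section{Chains of Young diagrams}\label{chains}

In this section $\la$ is a non--hook partition of $n\ge5$ with $\la_1\ge\la_1'$, and $m=n-\la_1$. In particular, $\la$ contains the diagram $(3,2)$.

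\subsection{Room for the workspace}

\begin{lemma}\label{workspace}
Let $K\ge1$ and $m\ge3K+4$. There is a diagram $\mu\subseteq\la$ with $3K+6$ boxes, and a standard $\mu$--tableau extending $\mfs$, which has $K$ disjoint pairs of entries $\{k,k+1\}\subseteq\{6,\dots,|\mu|-1\}$, each occupying two incomparable boxes.
\end{lemma}

\begin{proof}
Let $A_l$ be the set of boxes $(i,j)\in\la$ with $i+j=l$, and take the least $l\ge3$ with $|A_l|\le1$. We claim that $A_l\cup A_{l+1}\cup\cdots$ has at most one box outside the first row.

Every box of this union is greater than or equal to a box of $A_l$, so we may suppose that $A_l=\{(i,j)\}$. Then $j\ge2$, since otherwise $\la_1\ge\la_1'$ would put $(1,i)$ in $A_l$ as well. It follows that $(i+1,j)\notin\la$, since $(i+1,j-1)\notin\la$. This proves the claim if $i=1$. If $i\ge2$, then also $(i,j+1)\notin\la$, since $(i-1,j+1)\notin\la$. In that case the union is a single box.

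At most three boxes outside the first row have $i+j\le4$. Hence $A_5,\dots,A_{l-1}$ together contain at least $m-4\ge3K$ boxes, and each contains at least two. Fill the diagram $(3,2)$ with $\mfs$, then the box $(3,1)$ if it is present, and then $A_5,A_6,\dots$ in turn. Pair consecutive entries within each of $A_5,\dots,A_{l-1}$, leaving at most one entry of each unpaired. This gives at least $K$ pairs, and the $K$th ends at or before the entry $6+2K+(K-1)$. Keep the first $3K+6$ entries.
\end{proof}

\subsection{Chains with free steps}
For a vector $a$ with non--negative coordinates, put
\[
H(a)=\sum_ua_u\log(|a|/a_u),
\]
omitting zero coordinates. This function is homogeneous of degree one and non--decreasing in each coordinate.

\begin{lemma}\label{stirling}
For a vector $a$ of non--negative integers,
\[
H(a)-\sum_{u\ge2}\sqrt{a_u}\le\log\Mult(a)\le H(a).
\]
\end{lemma}

\begin{proof}
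Put $\sigma(k)=k^k\exp(-k)/k!$. Then $\Mult(a)\exp(-H(a))=\prod_u\sigma(a_u)/\sigma(|a|)$. The left side is a multinomial probability, which gives the upper bound. The function $\sigma$ is decreasing, so $\sigma(a_1)\ge\sigma(|a|)$. Finally $\sigma(0)=1$, and Stirling's inequality gives $-\log\sigma(k)\le1+\log\sqrt k\le\sqrt k$ for $k\ge1$.
\end{proof}

\begin{proposition}\label{chain}
If $m$ is sufficiently large, one can compute in polynomial time a chain $\emptyset=\la^0\subseteq\dots\subseteq\la^N\subseteq\la$, with $N=O(m^{3/4})$, which has the following properties.
\begin{enumerate}
\item Each shape $\la^t/\la^{t-1}$ is free and has $O(m^{3/4})$ boxes outside the first row.
\item If $f_t$ is the number of standard tableaux of shape $\la^t/\la^{t-1}$, then
\[
\sum_{t=1}^N\log_2f_t\ge\bigl(1-O((\log m)^{-1/3})\bigr)\max(\log_2f^\la,\,m).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
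Let $d\ge2$ be the side of the largest square contained in $\la$. Then $d^2\le2d(d-1)\le2m$. Divide $\la$ into $2d$ \emph{lines}. For $1\le j\le d$, line $j$ is the $j$th row, and line $d+j$ is the part of the $j$th column below row $d$. Let $a_u$ be the length of line $u$, and write $H=H(a)$.

A standard tableau is determined by the line of each entry, so $f^\la\le\Mult(a)$. For $1\le j\le a_1$, let $h_j$ be the number of lines of length at least $j$. Listing these lines in any order, for each $j$ in turn, gives $\prod_jh_j!$ distinct words counted by $\Mult(a)$. Since line $1$ is a longest line, $\sum_j(h_j-1)=m$. Also $h_j\ge d$ for $j\le d$. Using $h!\ge2^{h-1}$ and Lemma~\ref{stirling}, we obtain
\begin{equation}\label{Hlower}
H\ge\max\bigl(\log f^\la,\ m\log2,\ d\log d!\bigr).
\end{equation}
Put
\[
\kappa=\lceil(\log m)^{1/3}\rceil,\qquad \bar d=\max(d,\lceil m^{1/4}\rceil),\qquad N=\kappa\bar d .
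\]
We may assume that $\kappa\ge4$. Clearly $N=O(m^{3/4})$. Whichever value $\bar d$ takes, \eqref{Hlower} gives $\bar d^{\,2}=O(H/\log m)$. Hence
\begin{equation}\label{small}
dN=O(H/\kappa^2),\qquad m=O(H).
\end{equation}

We let each line grow at a constant rate after a delay. The rate of line $u$ is $\rho_u=\lceil a_u/N\rceil$. The delays are $\delta_j=j-1$ and $\delta_{d+j}=2d+j$, for $1\le j\le d$. Let $\la^t$ consist of the first
\[
\min\bigl(a_u,\ \rho_u\max(0,t-\delta_u)\bigr)
\]
boxes of each line $u$.

Among the rows, lengths and rates are weakly decreasing. So row $j+1$ at time $t$ is no longer than row $j$ at time $t-1$. The same holds for consecutive column lines. Every row has rate at least $1$, so the $d\times d$ square is complete by time $2d-1$, before any column line begins. Thus $\la^t$ is a Young diagram. Moreover, in one step, the segment added to a lower row lies strictly to the left of that added to a higher row, and similarly for columns. In a step in which a column line grows, the row segments lie to the right of the square and the column segments lie below it. Therefore each step is free. It has at most $\sum_{u\ge2}\rho_u\le m/N+2d=O(m^{3/4})$ boxes outside the first row. This proves~(1).

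Let $a^t_u\le\rho_u$ be the number of boxes added to line $u$ in step $t$, and put $b_u=\sum_ta^t_u$. Since $\delta_1=0$ and $\delta_u\le3d\le3N/\kappa$, we have
\[
b_1=a_1,\qquad b_u\ge(1-3/\kappa)a_u .
\]
In particular $H(b)\ge(1-3/\kappa)H$. By the convexity of $x\log x$, and then by $\log x\le x-1$,
\begin{align*}
\sum_tH(a^t)&=\sum_t|a^t|\log|a^t|-\sum_{t,u}a^t_u\log a^t_u\\
&\ge|b|\log(|b|/N)-\sum_ub_u\log\rho_u\\
&=H(b)-\sum_ub_u\log(N\rho_u/b_u)\\
&\ge H(b)-\sum_u(N\rho_u-b_u).
\end{align*}
Here empty lines are omitted. Since $N\rho_u\le a_u+N$, the last sum is at most $2dN+3m/\kappa$. By the Cauchy--Schwarz inequality, $\sum_t\sum_{u\ge2}\sqrt{a^t_u}\le\sqrt{2dNm}$. Lemma~\ref{stirling} and~\eqref{small} now give
\[
\sum_t\log f_t\ge(1-3/\kappa)H-2dN-3m/\kappa-\sqrt{2dNm}=(1-O(1/\kappa))H .
\]
Together with~\eqref{Hlower}, this proves~(2).
\end{proof}

\section{The simulation theorem}\label{simulation}

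\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $\la$ be a partition of $n$ which is not a hook, let $m=m(\la)$, and let $\mft$ be a standard $\la$--tableau. Then there are an integer $q\ge0$, computable in polynomial time, and an isometry $J:(\C^2)^{\otimes q}\to S^\la$, such that:
\begin{enumerate}
\item $q\ge\bigl(1-C(\log m)^{-1/3}\bigr)\max(\log_2f^\la,\,m)$.
\item $J\ket{0\cdots0}=v_\mft$.
\item For every quantum circuit $Q$ on $q$ qubits and every $\eps>0$, there is an exchange circuit $E$ with $\|EJ-JQ\|\le\eps$.
\end{enumerate}
A single classical algorithm computes $E$ from $\la,\mft,Q$ and $\eps$, in time polynomial in $n$, $1/\eps$ and the size of $Q$.
\end{theorem}

\begin{proof}
We may assume that $m$ exceeds any given absolute constant, since otherwise we can enlarge $C$ and take $q=0$. There is a unitary map $S^\la\to S^{\la'}$ which sends each Young basis vector to that of the transposed tableau, up to sign, and intertwines $s_k$ with $-s_k$. So, after negating all angles if necessary, we may assume that $\la_1\ge\la_1'$.

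We first construct an isometry $J_0$ from $q$ qubits into $eS^\la$, with $q$ as in~(1), on whose range all gates are induced by realizable unitaries. The vector $J_0\ket{0\cdots0}$ will be obtained as follows. Take a standard tableau $\mft_0$ extending $\mfs$, and some disjoint pairs of entries $\{k,k+1\}$ with $k\ge6$, each occupying incomparable boxes. By~\eqref{young}, $s_k$ has real eigenvectors with eigenvalues $+1$ and $-1$ in the plane spanned by $v_{\mft_0}$ and $v_{s_k\mft_0}$. Exchanges within one pair do not affect the value of $r$ for another. So one application of Lemma~\ref{rotation} for each pair turns $v_{\mft_0}$ into a joint eigenvector of these $s_k$, with any prescribed signs. The entries outside these pairs stay in their boxes.

\emph{Case 1: $m<(\log n)^{16}$.} Then $n>\exp(m^{1/16})\ge8m$. To form $\mft_0$, begin with $\mfs$ and fill the first row up to column $m+1$. Next fill the remaining $m-2$ boxes below the first row, row by row, following each of them by the next box of the first row. This gives $m-2$ pairs in incomparable boxes, and we give them the sign $-1$. Then complete the first row. Its last $n-3m+1$ entries contain at least $n/4$ disjoint pairs of consecutive entries, and these have sign $+1$ by~\eqref{young}.

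We obtain a base vector for $m-2$ groups of $2^b$ pairs, where $b=\lfloor\log_2(n/4m)\rfloor$. Let $J_0$ be the corresponding register, to which Proposition~\ref{pairs} applies. It has
\[
q=(m-2)b\ge\Bigl(1-\frac2m\Bigr)\Bigl(1-\frac{\log 8m}{\log n}\Bigr)m\log_2n
\]
qubits. Since $\log n>m^{1/16}$ and $f^\la\le n^m$, this gives~(1).

\emph{Case 2: $m\ge(\log n)^{16}$.} Take the chain $\la^t$ of Proposition~\ref{chain}, and let $L=O(m^{3/4})$ bound the number of boxes of each step outside the first row. Put $w=\lceil C_1L(\log n)^2\rceil$. Then $w=O(m^{7/8})$, so Lemma~\ref{workspace} applies with $K=2w$. It gives a diagram $\mu$ with $6w+6$ boxes and a tableau with $2w$ pairs. Give half of the pairs the sign $-1$ and the others the sign $+1$. This produces a base vector $\xi\in eS^\mu$ for $w$ qubits. It is an eigenvector of $X_{|\mu|}$, because the entry $|\mu|$ belongs to no pair.

Put $\nu^t=\la^t\cup\mu$. The shape $\nu^t/\nu^{t-1}$ is obtained from $\la^t/\la^{t-1}$ by deleting the boxes of $\mu$, so it is free. Thus Proposition~\ref{load} applies and provides $J_0$. Here $\mft_0$ consists of the chosen $\mu$--tableau, the tableaux of rank $0$, and the tableau of $v_*$. Deleting one box divides a multinomial coefficient by at most $n$, so
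\[
q=\sum_t\lfloor\log_2\dim V_t\rfloor\ge\sum_t\log_2f_t-|\mu|\log_2n-N .
\]
The last two terms are $O(m^{3/4}(\log n)^3)=O(m^{15/16})$. Proposition~\ref{chain}(2) now gives~(1).

\emph{The initial state.} In either case, sort $\mft$ to $\mft_0$, using Lemma~\ref{rotation} for each exchange, and then rotate the pairs as above. We obtain a unitary $P$, a product of $O(n^2)$ factors $\exp(\ii\pi R/2)$, such that $Pv_\mft=\zeta J_0\ket{0\cdots0}$ with $|\zeta|=1$. Put $J=\zeta P^{-1}J_0$. Then~(2) holds.

Each $R$ is a real combination of transpositions with bounded coefficients. So~\eqref{trotter} gives an exchange circuit $\widetilde P$ with $\|\widetilde P-P\|\le\eps/3$. Realizing the gates of $Q$ one at a time, with sufficiently small errors, gives an exchange circuit $E_0$ with $\|E_0J_0-J_0Q\|\le\eps/3$. Then $E=\widetilde P^{-1}E_0\widetilde P$ satisfies~(3). Every step takes polynomial time.
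\end{proof}

Since $J$ is an isometry, $q\le\log_2f^\la$. The number of qubits in Theorem~\ref{main} is therefore asymptotically optimal as $m\to\infty$, uniformly in $n$.

\section{Applications}\label{applications}

In the ball permuting model the state space is $\C\Sym_n\cong\bigoplus_\la S^\la\otimes\C^{f^\la}$, and the gates act on the first factors. Theorem~\ref{main} thus applies to every initial state $v_\mft\otimes\eta$ for which the shape of $\mft$ is not a hook.

\subsection{Hooks}
The following is a consequence of the free fermion description in~\cite{Marin,MLH}. We include the proof in order to complete the classification.

\begin{proposition}\label{hooks}
If $\la$ is a hook, then $\langle v_\mft,Ev_\mft\rangle$ can be computed classically to accuracy $\eps$ in time polynomial in $n$, $\log(1/\eps)$ and the size of the exchange circuit $E$.
\end{proposition}

\begin{proof}
Let $\la=(n-\ell,1^\ell)$. Let $u_k\in S^{(n-1,1)}$ be the Young basis vector with $k$ in the second row, and let $k_1,\dots,k_\ell$ be the entries of $\mft$ below the first row. By~\eqref{jm} and~\eqref{wedge}, the vector $u_{k_1}\wedge\dots\wedge u_{k_\ell}$ has the same eigenvalues as $v_\mft$ for all $X_k$, so the two agree up to a phase. Again by~\eqref{wedge}, the gate $\exp(\ii\phi s_k)$ acts as $\exp(\ii\phi(1-\ell))$ times the $\ell$th exterior power of its action on $S^{(n-1,1)}$. The amplitude is therefore a known phase times an $\ell\times\ell$ minor of a product of unitary matrices of size $n-1$.
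\end{proof}

\subsection{The classification}
Let $\la(n)$ be a partition of $n$, computable in time polynomial in $n$. The \emph{return problem} for this sequence is the following promise problem. The input is a standard $\la(n)$--tableau $\mft$ and an exchange circuit $E$ with rational angles. One has to decide whether $|\langle v_\mft,Ev_\mft\rangle|^2$ is at least $2/3$ or at most $1/3$.

\begin{theorem}\label{classification}\mbox{}
\begin{enumerate}
\item If every $\la(n)$ is a hook, the return problem is solvable in classical polynomial time.
\item Suppose that, for some $\alpha>0$ and all large $n$, the diagram $\la(n)$ is not a hook and $m(\la(n))\ge n^\alpha$. Then the return problem is complete for the promise class $\BQP$. This remains true if $\mft$ is prescribed by any polynomial time rule.
\item If $m(\la(n))=n^{o(1)}$, the return problem is solvable classically in time $2^{n^{o(1)}}$ times a polynomial in the input length.
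\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition~\ref{hooks}. For (3), multiply matrices of size $f^\la\le n^{m(\la)}$.

For (2), store a tableau as the list of the rows of its entries. By~\eqref{young}, each gate is a direct sum of efficiently computable blocks of size at most two. So the problem is in $\BQP$, as in~\cite{Jordan}.

Conversely, take a quantum circuit deciding a $\BQP$ problem with error at most $1/10$. Let $Q$ run this circuit, flip a new qubit if it rejects, and then run it backwards. Then $\bra{0\cdots0}Q\ket{0\cdots0}$ is the probability of acceptance. For large $n$, Theorem~\ref{main} gives $q\ge n^\alpha/2$, so a polynomially large $n$ provides enough qubits for $Q$. With $\eps=1/20$, the theorem gives a circuit $E$ for which $|\langle v_\mft,Ev_\mft\rangle|$ is at least $17/20$ or at most $3/20$, according to the answer. There is enough margin to round the angles to rational numbers.
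\end{proof}

\subsection{Examples}
Let $\la=(a,2,1^{a-2})$ and $n=2a$. Deleting the box $(2,2)$ leaves the hook $(a,1^{a-1})$, so $f^\la\ge\binom{2a-2}{a-1}$. Exchange circuits on $S^\la$ therefore simulate $(1-o(1))n$ qubits, although the hook itself is classically simulable. This $\la$ is self--conjugate, so the gates preserve a bilinear form and do not generate the full special unitary group of $S^\la$.

For the square $\la=(a^a)$, with $n=a^2$, the hook length formula gives $\log_2f^\la=(\frac12+o(1))n\log_2n$. Thus $n$ particles support universal computation on $(\frac12-o(1))n\log_2n$ qubits. An encoding in disjoint blocks of bounded size gives only $O(n)$.

For the two--row diagram $\la=(n-m,m)$, with $m=\lfloor n^\alpha\rfloor$ and $0<\alpha<1$, we have $f^\la=\binom nm-\binom n{m-1}$. Theorem~\ref{main} gives $(1-\alpha-o(1))\,m\log_2n$ qubits. The encodings in blocks of three or four particles use at least one box of the second row for each qubit, and so give at most $m$.

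\end{document}
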